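\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\iso{\buildrel \sim\over\to}
\def\GS{{\mathfrak{S}}}
\def\Gm{{\mathfrak{m}}}
\def\CO{{\mathcal{O}}}
\def\CS{{\mathcal{S}}}
\def\BA{{\mathbf{A}}}
\def\BC{{\mathbf{C}}}
\def\BH{{\mathbf{H}}}
\def\BQ{{\mathbf{Q}}}
\def\BZ{{\mathbf{Z}}}
\def\End{\operatorname{End}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\Ind{\operatorname{Ind}\nolimits}
\def\KZ{\operatorname{KZ}\nolimits}
\def\mMod{\operatorname{\!-mod}\nolimits}
\def\opp{{\mathrm{opp}}}
\def\reg{{\mathrm{reg}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{$q$-Schur algebras and fibres of Cherednik modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

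\begin{abstract}
We give a short proof of Rouquier's equivalence between category $\CO$ of a
rational Cherednik algebra of type $A$ and modules over a $q$-Schur algebra.
It applies to all parameters, half-integers included, and it makes the functor
explicit: the weight spaces are the invariants of stabilizers in the fibres of
a module. The proof consists of a Cauchy theorem at the singular points of the
Knizhnik--Zamolodchikov connection and a count of double cosets.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a direct proof that category $\CO$ of the rational Cherednik
algebra of $\GS_n$ with parameter $h$ is equivalent, as a highest weight
category, to the category of modules over the $q$-Schur algebra, where
$q=e^{2i\pi h}$. This was conjectured in \cite[Remark 5.17]{GGOR}. For
$h\notin\frac12+\BZ$, it is the main theorem of Rouquier's paper
\cite[Theorem 6.11]{Rou}. We obtain it, with the same matching of standard
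objects, for every $h\in\BC$ (Theorem \ref{main}). The generalization to the
groups $B_n(d)$ with $d>1$ \cite[Theorem 6.8]{Rou} is not considered here.

\smallskip
The idea is to write down the functor. An object $M$ of $\CO$ is in particular
an equivariant coherent sheaf on $\BC^n$. After a twist by the sign character,
we may assume $h\notin\BQ_{>0}$, and the equivalence is then
$$M\mapsto\bigoplus_{\lambda\vdash n}
\bigl(\text{fibre of $M$ at $b_\lambda$}\bigr)^{W_\lambda},$$
where $b_\lambda$ is a point whose stabilizer is the Young subgroup
$W_\lambda$. The reason is that Cauchy's theorem for the
Knizhnik--Zamolodchikov connection survives on the reflecting hyperplanes: when
$M$ is projective, an invariant vector in a fibre is the value of exactly one
invariant horizontal germ. Uniqueness of the germ makes the fibre functors
exact. Its invariance makes it a $q$-eigenvector for the monodromy around the
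hyperplanes through the point, and this is how the permutation modules of the
Hecke algebra appear.

\medskip
In \S\ref{secHecke} and \S\ref{secCherednik}, we define the two categories and
state the results that we quote. Those on $\CO$ are basic facts from
\cite{GGOR} (Theorems \ref{hw} and \ref{PKZ}). On the $q$-Schur algebra, we need
only its definition and that of its Weyl modules.

In \S\ref{secFibres}, we prove the Cauchy theorem (Proposition \ref{Cauchy})
and deduce the exactness of the fibre functors (Corollary \ref{exact}).

In \S\ref{secComparison}, we show that the projective objects representing these
functors form a progenerator, compute its endomorphism algebra by comparing
dimensions, and identify the standard objects.

\medskip
Rouquier deforms both categories over a complete local ring, shows that they
become $1$-faithful covers of the Hecke algebra, and proves a uniqueness theorem
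for such covers. The half-integers are lost at the second step. Losev removed
this restriction, with a proof that avoids deformations and is set in the
framework of categorical actions (\cite[\S 9]{Lo1}, \cite[Appendix]{Lo2}); this
is the closest work to ours. More general equivalences are established in
\cite{Lo2,RSVV} and, by way of weighted KLR algebras, in \cite{We}.

The plan of finding projective objects that $\KZ$ sends to permutation modules
is not new. The shortest earlier way that we know of carrying it out is to
induce the projective standard objects $\Delta(\mathrm{triv})$ from Young
subgroups, and our objects $P_\lambda$ are isomorphic to these induced objects.
That argument depends on the construction and exactness of the functors of
Bezrukavnikov and Etingof \cite{BeEt}, on Shan's theorem comparing them with
$\KZ$ \cite{Sh}, and on the double centralizer theorem
\cite[Theorem 5.16]{GGOR}. None of these is used here: Proposition \ref{Cauchy}
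replaces the first two, and a dimension count replaces the third.

The proof of Proposition \ref{Cauchy} is the classical power series method at a
regular singular point. Similar recursions are used for Dunkl operators, at the
origin, in \cite{DunOp} and \cite[\S 3]{GrJu}. A different, microlocal,
description of the weight spaces was conjectured by McGerty \cite{McG}.

\section{Notations}
All algebras are over $\BC$. For a finite dimensional algebra $A$, the
finite dimensional left $A$-modules form the category $A\mMod$.

\smallskip
Fix $n\ge1$ and let $W=\GS_n$ act on $V=\BC^n$ by permuting the coordinates
$x_1,\ldots,x_n$. The letter $s$ always stands for a transposition, and
$s_i=(i,i+1)$. To $s=(i,j)$, $i<j$, are attached the root $\alpha_s=x_i-x_j$ and
the coroot $\alpha_s^\vee\in V$. The complement of the hyperplanes
$\ker\alpha_s$ is $V_\reg$. A point $b\in V$ has stabilizer $W_b$ and maximal
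ideal $\Gm_b\subset\BC[V]$.

\smallskip
The letters $\lambda,\mu,\sigma,\tau$ stand for partitions of $n$, and
$\omega=(1^n)$. We write $\unlhd$ for the dominance order, $W_\lambda$ for the
standard Young subgroup, and $E_\tau$ for the irreducible representation of $W$
labelled by $\tau$, so that $E_{(n)}$ is trivial and
$E_\tau\otimes\det\simeq E_{{}^t\tau}$. The Kostka numbers
$K_{\tau\lambda}=\dim E_\tau^{W_\lambda}$ satisfy \cite[Chapter 2]{JamKe}
\begin{equation}
\label{Kostka}
K_{\tau\tau}=1,\qquad K_{\tau\lambda}=0\ \text{ unless }\lambda\unlhd\tau.
\end{equation}

\section{Hecke algebras and $q$-Schur algebras}
\label{secHecke}

\subsection{Permutation modules}
Let $q\in\BC^\times$. The Hecke algebra $\BH=\BH_q$ has generators
$T_1,\ldots,T_{n-1}$, subject to the braid relations and to
$(T_i-q)(T_i+1)=0$. It has its usual basis $\{T_w\}_{w\in W}$. We put
$m_\lambda=\sum_{w\in W_\lambda}T_w$ and $M(\lambda)=\BH m_\lambda$. For an
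$\BH$-module $N$, we put
$$N^\lambda=\{v\in N\mid T_iv=qv\text{ for all }s_i\in W_\lambda\}.$$
The following Lemma is classical (cf \cite[Chapter 4]{Mat}).

\begin{lemma}
\label{cosets}
We have $m_\lambda\in\BH^\lambda$,
$\dim\BH^\lambda=\dim M(\lambda)=|W:W_\lambda|$, and
$$\dim\Hom_\BH(M(\lambda),M(\mu))\le|W_\lambda\backslash W/W_\mu|.$$
\end{lemma}

\begin{proof}
If $s_iw$ is longer than $w$, then
$$T_i(cT_w+c'T_{s_iw})=qc'T_w+(c+(q-1)c')T_{s_iw}.$$
So $a=\sum c_wT_w$ satisfies $T_ia=qa$ if and only if $c_{s_iw}=c_w$ for all
$w$. Hence $\BH^\lambda$ consists of the elements whose coefficients are constant
on the cosets $W_\lambda w$. The symmetric statement holds for right
multiplication.

It follows that $M(\lambda)$ has as a basis the elements
$T_um_\lambda=\sum_{w\in uW_\lambda}T_w$, for $u$ of minimal length in
$uW_\lambda$. Finally, a morphism $M(\lambda)\to M(\mu)$ is determined by the
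image of $m_\lambda$. This image lies in $\BH^\lambda\cap\BH m_\mu$, so its
coefficients are constant on double cosets.
\end{proof}

\subsection{Weyl modules}
\label{secWeyl}
The $q$-Schur algebra is
$$\CS=\CS_q=\End_\BH\Bigl(\bigoplus_\lambda M(\lambda)\Bigr)^\opp.$$
The anti-automorphism $T_w\mapsto T_{w^{-1}}$ identifies it with the algebra
$\CS(1,n)$ of \cite[\S 6.2]{Rou}, which is defined with right modules. Let
$e_\lambda\in\CS$ be the projection on $M(\lambda)$. We have
$e_\omega\CS e_\omega=\BH$, and $X\mapsto e_\omega X$ is the Schur functor.

The standard objects of $\CS\mMod$ are the Weyl modules
\cite[Chapter 4]{Mat}: the Weyl module $\Delta_\CS(\tau)$ is the largest quotient
of $\CS e_\tau$ that is killed by all the $e_\lambda$ with
$\lambda\not\unlhd\tau$.

\section{The Cherednik algebra of type $A$}
\label{secCherednik}

\subsection{Category $\CO$}
Let $h\in\BC$ and $q=e^{2i\pi h}$. The algebra $\BA_h$ is obtained from
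$T(V\oplus V^*)\rtimes W$ by imposing that the elements of $V$ commute with each
other, that those of $V^*$ commute with each other, and that
$$[\xi,x]=x(\xi)+h\sum_s\alpha_s(\xi)\,x(\alpha_s^\vee)\,s
\qquad(\xi\in V,\ x\in V^*).$$
This is the parameter $h$ of \cite[\S 6]{Rou}. The objects of $\CO=\CO_h$ are
the $\BA_h$-modules that are finitely generated over $\BC[V]$ and on which $V$
acts locally nilpotently. The standard objects are
$\Delta(\tau)=\BA_h\otimes_{S(V)\rtimes W}E_\tau$. As a
$\BC[V]\rtimes W$-module, $\Delta(\tau)$ is $\BC[V]\otimes E_\tau$.

\begin{thm}[{\cite[\S 2.5, \S 2.6 and Proposition 3.3]{GGOR}}]
\label{hw}
The category $\CO$ is equivalent to the module category of a finite dimensional
algebra. Each $\Delta(\tau)$ has a unique maximal submodule, and the
corresponding quotients $L(\tau)$ are the simple objects, without repetition.
Every projective object $P$ has a filtration by standard objects, in which
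$\Delta(\tau)$ occurs $\dim\Hom_\CO(P,\Delta(\tau))$ times.
\end{thm}

The last assertion is the reciprocity formula, combined with the equality of the
classes of standard and costandard objects.

\subsection{The Knizhnik--Zamolodchikov functor}

\subsubsection{}
Let $M\in\CO$. Its restriction to $V_\reg$ is a vector bundle with a flat
$W$-equivariant connection, natural in $M$ \cite[\S 5.2]{GGOR}:
$$\nabla_\xi=\xi-h\sum_s\frac{\alpha_s(\xi)}{\alpha_s}(1-s)\qquad(\xi\in V).$$

Let $P\in\CO$ be projective. Standard objects are projective over
$\BC[V]\rtimes W$, so a standard filtration of $P$ splits over that algebra:
\begin{equation}
\label{free}
P\simeq\BC[V]\otimes E,\quad\text{where }\
E=\bigoplus_\tau E_\tau\otimes\Hom_\CO(P,\Delta(\tau)).
\end{equation}
We view sections of $P$ as $E$-valued functions. If $w_E$ denotes the action of
$w\in W$ on $E$, then $(w\varphi)(x)=w_E\,\varphi(w^{-1}x)$. Define
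$B_\xi\in\BC[V]\otimes\End(E)$ by $B_\xi e=\xi\cdot(1\otimes e)$. Then
\begin{equation}
\label{connection}
\nabla_\xi=\partial_\xi+B_\xi-h\sum_s\frac{\alpha_s(\xi)}{\alpha_s}(1-s_E),
\end{equation}
since both sides satisfy the Leibniz rule and agree on constant functions.

\subsubsection{}
Consider the convex open set
$\Omega=\{\Re x_1>\cdots>\Re x_n\}\subset V_\reg$. Let $\KZ(M)$ be the space of
horizontal holomorphic sections of $M$ over $\Omega$. Evaluation identifies it
with the fibre of $M$ at any point of $\Omega$.

Let $\Omega_i$ be the part of the common face of $\Omega$ and $s_i\Omega$ on which
$\Im(x_i-x_{i+1})>0$. For $\varphi\in\KZ(M)$, the section $s_i\varphi$ is defined on
$s_i\Omega$. We continue it to $\Omega$ across $\Omega_i$, multiply the result by
$q$, and call it $T_i\varphi$. With this normalization, which is that of
\cite{Rou}, $T_i$ acts by $q$ on $\KZ(\Delta((n)))$ and by $-1$ on
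$\KZ(\Delta(\omega))$: these spaces are spanned by $1$ and by
$\prod_s\alpha_s^{2h}$.

\begin{thm}[{\cite[Theorems 5.13 and 5.15]{GGOR}}]
\label{PKZ}
The operators $T_i$ make $\KZ(M)$ an $\BH$-module. The functor $\KZ$ is
represented by a projective object $P_{\KZ}$, and the action of $\BH$ gives an
isomorphism $\BH\iso\End_\CO(P_{\KZ})^\opp$. In particular,
$\KZ(P_{\KZ})=\BH$ as a left $\BH$-module.
\end{thm}

\section{Fibres}
\label{secFibres}
We assume in \S\ref{secFibres} that $h\notin\BQ_{>0}$. For $b\in V$ and
$M\in\CO$, we put
$$F_b(M)=(M/\Gm_bM)^{W_b}.$$
This is a right exact functor from $\CO$ to finite dimensional vector spaces.

\subsection{Horizontal sections at a singular point}
For $P\in\CO$ projective, let $Z_b(P)$ be the space of germs at $b$ of
holomorphic sections of $P$ that are $W_b$-invariant and are horizontal on
$V_\reg$. It is functorial in $P$.

\begin{prop}
\label{Cauchy}
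Evaluation at $b$ is an isomorphism $Z_b(P)\iso F_b(P)$.
\end{prop}

\begin{proof}
We use (\ref{free}), so that $F_b(P)=E^{W_b}$. Let $z=x-b$ and let
$\theta=\sum_iz_i\partial_i$ be the Euler vector field centred at $b$. The
function $\alpha_s(z)/\alpha_s(x)$ is equal to $1$ if $s\in W_b$. Otherwise, it
is holomorphic near $b$ and vanishes at $b$. So (\ref{connection}) gives
$$\nabla_\theta=\theta+R+\beta,\qquad R=-h\sum_{s\in W_b}(1-s_E),$$
where $\beta$ is an $\End(E)$-valued holomorphic function near $b$ and
$\beta(b)=0$.

The element $\sum_{s\in W_b}(1-s)$ is central in $\BC W_b$. On an irreducible
representation with character $\chi$, it acts by
$\sum_{s\in W_b}(1-\chi(s)/\chi(1))\in\BQ_{\ge0}$. Since $h\notin\BQ_{>0}$, the
operator $k+R$ is invertible for every integer $k\ge1$. The inverses tend to $0$
as $k\to\infty$, so their norms are bounded by some $C>0$.

Expand in homogeneous polynomials of $z$. The equation
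$\nabla_\theta\varphi=0$ becomes
\begin{equation}
\label{recursion}
(k+R)\varphi_k=-\sum_{j=1}^k\beta_j\varphi_{k-j}\qquad(k\ge0).
\end{equation}
A solution is therefore determined by $\varphi_0=\varphi(b)$. This proves
injectivity.

\smallskip
Let $e\in E^{W_b}$. Since $Re=0$, there is a formal solution $\varphi$ of
(\ref{recursion}) with $\varphi_0=e$. Take supremum norms on a ball $|z|\le r$,
with $r$ so small that $C\sum_{j\ge1}\|\beta_j\|\le1$. By induction,
$\|\varphi_k\|\le\|e\|$ for all $k$. So $\varphi$ converges for $|z|<r$.

For $w\in W_b$, the section $w\varphi$ is also killed by $\nabla_\theta$ and also
has value $e$ at $b$. Hence $w\varphi=\varphi$. In particular, for $s\in W_b$, the
function $(1-s_E)\varphi(x)=\varphi(x)-\varphi(sx)$ is divisible by $\alpha_s$. By
(\ref{connection}), $\psi=\nabla_\xi\varphi$ is then holomorphic at $b$, for every
$\xi\in V$.

Since $\nabla$ is flat and $[\theta,\partial_\xi]=-\partial_\xi$, we have
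$\nabla_\theta\psi=\nabla_\xi\nabla_\theta\varphi-\psi=-\psi$. If $\psi$ were
non-zero, its lowest non-zero term would satisfy $(k+1+R)\psi_k=0$ with $k\ge0$,
which is impossible. So $\varphi$ is horizontal, and $\varphi\in Z_b(P)$.
\end{proof}

\subsection{Exactness}

\begin{cor}
\label{exact}
The functor $F_b$ is exact.
\end{cor}

\begin{proof}
It is enough to show that its first left derived functor vanishes. Consider an
exact sequence $P_2\xrightarrow{g}P_1\xrightarrow{f}P_0$ of projective objects.
Let $v\in\ker F_b(f)$ and let $\varphi\in Z_b(P_1)$ have value $v$ at $b$. The germ
$f(\varphi)\in Z_b(P_0)$ vanishes at $b$, hence it is zero by Proposition
\ref{Cauchy}.

Completion at $b$ is exact on finitely generated $\BC[V]$-modules. So the Taylor
series of $\varphi$ is $g(\psi)$, for some $\psi$ in the completion of $P_2$.
Then $v=g(\psi(b))$. Averaging $\psi(b)$ over $W_b$ shows that $v$ is in the
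image of $F_b(g)$.
\end{proof}

\begin{rem}
The assumption on $h$ cannot be dropped. For $n=2$ and $h=\frac12$, multiplication
by $x_1-x_2$ embeds $\Delta((2))$ in $\Delta((1,1))$, whereas $F_0$ sends these
objects to $\BC$ and to $0$.
\end{rem}

\section{Comparison}
\label{secComparison}
We continue to assume $h\notin\BQ_{>0}$ in \S\ref{secProj} and \S\ref{secEnd}.

\subsection{A progenerator}
\label{secProj}
Let $b_\lambda\in V$ be the point whose first $\lambda_1$ coordinates are $-1$,
whose next $\lambda_2$ coordinates are $-2$, and so on. It lies in the closure of
$\Omega$ and has stabilizer $W_\lambda$. We write $F_\lambda$ and $Z_\lambda$ for
$F_{b_\lambda}$ and $Z_{b_\lambda}$.

An exact linear functor from the module category of a finite dimensional algebra
to finite dimensional vector spaces is represented by a projective module. So
Corollary \ref{exact} provides projective objects $P_\lambda\in\CO$ with
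$$F_\lambda\simeq\Hom_\CO(P_\lambda,-).$$
Since $b_\omega\in\Omega$, we have $F_\omega\simeq\KZ$, and we take
$P_\omega=P_{\KZ}$.

We have $F_\lambda(\Delta(\tau))=E_\tau^{W_\lambda}$, of dimension
$K_{\tau\lambda}$. By (\ref{free}) and Frobenius reciprocity, we have
$P_\mu\simeq\BC[V]\otimes\Ind_{W_\mu}^W\BC$ over $\BC[V]\rtimes W$. Taking fibres,
we get
\begin{equation}
\label{dimensions}
\dim\Hom_\CO(P_\lambda,P_\mu)=|W_\lambda\backslash W/W_\mu|
\quad\text{and}\quad\dim\KZ(P_\mu)=|W:W_\mu|.
\end{equation}

\begin{lemma}
\label{generator}
We have $F_\tau(L(\tau))\ne0$ for all $\tau$. Consequently,
$\bigoplus_\lambda P_\lambda$ is a progenerator of $\CO$.
\end{lemma}

\begin{proof}
Consider the square matrices $N_{\sigma\lambda}=\dim F_\lambda(L(\sigma))$ and
$D_{\tau\sigma}=[\Delta(\tau):L(\sigma)]$. Exactness of $F_\lambda$ gives $K=DN$
and $0\le N_{\sigma\lambda}\le K_{\sigma\lambda}$. By (\ref{Kostka}), the equality
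shows that $N$ is invertible and the inequalities show that $N$ is triangular.
So its diagonal entries are non-zero.
\end{proof}

\subsection{Its endomorphism algebra}
\label{secEnd}

\begin{lemma}
\label{eigen}
For $P\in\CO$ projective, analytic continuation gives an injection
$Z_\lambda(P)\hookrightarrow\KZ(P)^\lambda$, natural in $P$.
\end{lemma}

\begin{proof}
Let $\varphi\in Z_\lambda(P)$ be defined on a ball $U$ centred at $b_\lambda$. The
set $U\cap\Omega$ is convex and non-empty, so the restriction of $\varphi$ to it
extends to a unique $\tilde\varphi\in\KZ(P)$, which determines $\varphi$.

Let $s_i\in W_\lambda$. On $U\cap s_i\Omega$, we have
$s_i\tilde\varphi=s_i\varphi=\varphi$. The ball $U$ meets $\Omega_i$, so $\varphi$
itself provides the continuation of $s_i\tilde\varphi$ across $\Omega_i$. Hence
$T_i\tilde\varphi=q\tilde\varphi$.
\end{proof}

We now regard $Z_\lambda(P)$ as a subspace of $\KZ(P)^\lambda$. By Proposition
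\ref{Cauchy}, we have $\Hom_\CO(P_\lambda,P)\simeq Z_\lambda(P)$, naturally in the
projective object $P$. Let $v_\lambda\in Z_\lambda(P_\lambda)$ correspond to the
identity of $P_\lambda$. The isomorphism is then
\begin{equation}
\label{Yoneda}
\Hom_\CO(P_\lambda,P)\iso Z_\lambda(P),\qquad f\mapsto\KZ(f)(v_\lambda).
\end{equation}

\begin{prop}
\label{endo}
There are isomorphisms of $\BH$-modules $\KZ(P_\lambda)\simeq M(\lambda)$, and
$\KZ$ induces isomorphisms
$\Hom_\CO(P_\lambda,P_\mu)\iso\Hom_\BH(M(\lambda),M(\mu))$.
\end{prop}

\begin{proof}
Take first $P=P_\omega$, so that $\KZ(P)=\BH$. The subspace
$Z_\lambda(P)$ of $\BH^\lambda$ has dimension $|W:W_\lambda|$, by
(\ref{dimensions}) and (\ref{Yoneda}). By Lemma \ref{cosets}, it is the whole of
$\BH^\lambda$, and so it contains $m_\lambda$. Thus there is
$f:P_\lambda\to P_\omega$ with $\KZ(f)(v_\lambda)=m_\lambda$. The image of
$\KZ(f):\KZ(P_\lambda)\to\BH$ contains $M(\lambda)$, and
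$\dim\KZ(P_\lambda)=|W:W_\lambda|=\dim M(\lambda)$. So $\KZ(f)$ is an isomorphism
onto $M(\lambda)$.

Take next $P=P_\mu$. By (\ref{Yoneda}), the map
$\Hom_\CO(P_\lambda,P_\mu)\to\Hom_\BH(M(\lambda),M(\mu))$ is injective. Its source
has dimension $|W_\lambda\backslash W/W_\mu|$ by (\ref{dimensions}), and its target
has at most that dimension by Lemma \ref{cosets}.
\end{proof}

\subsection{The equivalence}

\begin{thm}
\label{main}
Let $h\in\BC$ and $q=e^{2i\pi h}$.
\begin{itemize}
\item[(a)] If $h\notin\BQ_{>0}$, there is an equivalence
$\Phi:\CO_h\iso\CS_q\mMod$ such that
$$\Phi(\Delta(\tau))\simeq\Delta_\CS(\tau)\quad\text{and}\quad
e_\lambda\Phi(M)\simeq(M/\Gm_{b_\lambda}M)^{W_\lambda}.$$
Its composition with the Schur functor is $\KZ$.
\item[(b)] If $h\notin\BQ_{<0}$, there is an equivalence $\CO_h\iso\CS_q\mMod$
that sends $\Delta(\tau)$ to $\Delta_\CS({}^t\tau)$.
\end{itemize}
In particular, $\CO_h$ and $\CS_q\mMod$ are equivalent highest weight categories
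for every $h\in\BC$.
\end{thm}

\begin{proof}
(a) Proposition \ref{endo} identifies
$\End_\CO(\bigoplus_\lambda P_\lambda)^\opp$ with $\CS$. By Lemma \ref{generator},
$\Phi=\Hom_\CO(\bigoplus_\lambda P_\lambda,-)$ is an equivalence onto $\CS\mMod$.
It satisfies $e_\lambda\Phi=F_\lambda$ and $\Phi(P_\tau)=\CS e_\tau$. For
$\lambda=\omega$, the map $f$ in the proof of Proposition \ref{endo} is the
identity, so $e_\omega\Phi=\KZ$ as functors to $\BH\mMod$.

By \S\ref{secWeyl}, the Weyl module $\Delta_\CS(\tau)$ corresponds to the largest
quotient $Q$ of $P_\tau$ that is killed by all the $F_\lambda$ with
$\lambda\not\unlhd\tau$. We show that $Q\simeq\Delta(\tau)$.

By Lemma \ref{generator}, there is a surjection $P_\tau\to L(\tau)$. It lifts to a
map $P_\tau\to\Delta(\tau)$, which is onto since $\Delta(\tau)$ has a unique
maximal submodule. By (\ref{Kostka}), this map factors through $Q$. So
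$\Delta(\tau)$ is a quotient of $Q$.

On the other hand, $\Delta(\sigma)$ occurs $K_{\sigma\tau}$ times in a standard
filtration of $P_\tau$. Thus $\Delta(\tau)$ occurs once, and the other terms
have $\sigma\vartriangleright\tau$. For such a $\sigma$, the functor $F_\sigma$
kills every subquotient of $Q$, but it kills no non-zero quotient of
$\Delta(\sigma)$, by Lemma \ref{generator}. So these terms contribute zero to the
induced filtration of $Q$, and $Q$ is a quotient of $\Delta(\tau)$. As both
objects have finite length, they are isomorphic.

\smallskip
(b) There is an isomorphism $\BA_h\iso\BA_{-h}$ that fixes $V$ and $V^*$ and
sends $w$ to $\det(w)w$. It gives an equivalence $\CO_h\iso\CO_{-h}$ taking
$\Delta(\tau)$ to $\Delta({}^t\tau)$. By (a), we have
$\CO_{-h}\iso\CS_{q^{-1}}\mMod$.

Finally, $T_i\mapsto T_i^{-1}$ defines an isomorphism $\BH_{q^{-1}}\iso\BH_q$. It
sends $m_\lambda$ to a non-zero element of $\BH_q^\lambda$ in the span of the
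$T_w$, $w\in W_\lambda$. By the proof of Lemma \ref{cosets}, such an element is a
multiple of $m_\lambda$. We obtain an isomorphism $\CS_{q^{-1}}\iso\CS_q$ that
preserves each $e_\lambda$, hence each Weyl module.
\end{proof}

\begin{rem}
Assume $h\notin\BQ_{>0}$. The Theorem shows that the multiplicities
$[\Delta(\tau):L(\sigma)]$ are the decomposition numbers of $\CS_q$, which is the
source of the character formulas in \cite{Rou}. It also shows that the weight
multiplicities of the simple $\CS_q$-modules are the dimensions of the spaces
$(L(\tau)/\Gm_{b_\lambda}L(\tau))^{W_\lambda}$. Lemma \ref{generator} and
Proposition \ref{endo} recover, for these parameters in type $A$, the full
faithfulness of $\KZ$ on projective objects.
\end{rem}

\end{document}
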